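\documentclass[oneside,leqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\QE}{\mathrm{QE}}
\newcommand{\iso}{\mathord\cong}
\newcommand{\qiso}{\mathord\sim}
\newcommand{\actson}{\curvearrowright}

\title{Free actions and torsion-free abelian groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
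Simon Thomas proved that the isomorphism relation on torsion-free abelian groups of finite rank is not a universal countable Borel equivalence relation. His argument left open whether it is \emph{essentially free}, that is, Borel reducible to a free action of a countable group. We prove that it is essentially free in every rank, as is quasi-isomorphism. Using superrigidity of profinite actions, we also prove that from rank $3$ onward the acting group \emph{cannot be linear}. In particular, the classification problem for groups of rank $3$ is not Borel reducible to that for rigid groups of any finite rank.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues a line of work that began with \cite{hjorth} and \cite{ak} and passed through \cite{thomas}, \cite{popa} and \cite{coskey}. It concerns the meeting point of two problems:
\begin{itemize}
\item deciding which countable Borel equivalence relations can be obtained from free group actions, and
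\item measuring how hard it is to classify the torsion-free abelian groups of finite rank.
\end{itemize}
Superrigidity theorems from ergodic theory have been the main tool for both.

Up to isomorphism, a torsion-free abelian group of rank $n$ is a subgroup of $\QQ^n$ which contains a basis. These subgroups form a standard Borel space $R(n)$, and the isomorphism relation $\iso_n$ is the orbit equivalence relation of the action $\GL_n(\QQ)\actson R(n)$. Groups $A,B\in R(n)$ are \emph{commensurable}, written $A\approx B$, iff $mA\subset B$ and $mB\subset A$ for some integer $m\geq1$. They are \emph{quasi-isomorphic} iff $A\approx gB$ for some $g\in\GL_n(\QQ)$, and we denote this relation by $\qiso_n$. Both $\iso_n$ and $\qiso_n$ are \emph{countable Borel equivalence relations}: they are Borel sets of pairs, and their classes are countable.

Such relations are compared as follows. Let $E,F$ be equivalence relations on standard Borel spaces $X,Y$. A Borel map $f\colon X\to Y$ is a \emph{homomorphism} iff $x\mathrel Ex'$ implies $f(x)\mathrel Ff(x')$. It is a \emph{reduction} iff the converse holds too, and in that case we write $E\leq_BF$. A countable Borel equivalence relation is \emph{smooth} iff it reduces to equality on a standard Borel space. It is \emph{hyperfinite} iff it reduces to the relation $E_0$ of eventual equality on $2^\NN$, and \emph{universal} iff every countable Borel equivalence relation reduces to it.

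Baer's classification shows that $\iso_1$ is hyperfinite, and Hjorth \cite{hjorth} proved that $\iso_2$ is not. Adams and Kechris \cite{ak} then considered the restriction $\iso_n^*$ of $\iso_n$ to the \emph{rigid} groups, whose only automorphisms are $\pm1$, and showed that its complexity strictly increases with $n$. Rigidity mattered because $\GL_n(\QQ)/\{\pm1\}$ acts freely on the rigid groups. A homomorphism into a free action gives rise to a cocycle, and it is to cocycles that superrigidity theorems apply. Thomas found a way to work around the stabilizers.

\begin{thm*}[\cite{thomas}]
For every $n$ we have $\iso_n\leq_B\iso_{n+1}$ and $\iso_{n+1}\not\leq_B\iso_n$.
\end{thm*}

One would like to remove the stabilizers altogether. Following \cite{jkl}, a countable Borel equivalence relation is \emph{essentially free} iff it reduces to the orbit equivalence relation $E_H$ of a free Borel action of some countable group $H$. For some time it was unknown whether every countable Borel equivalence relation has this property. Thomas settled that question using Popa's superrigidity theorem.

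\begin{thm*}[\cite{popa}]
\leavevmode
\begin{itemize}
\item Universal countable Borel equivalence relations are not essentially free.
\item The disjoint union of the relations $\iso_n$ is not universal.
\end{itemize}
\end{thm*}

The second statement would follow from the first if each $\iso_n$ were essentially free. Thomas used a weaker fact instead: commensurability is hyperfinite, and modulo commensurability the relation is given by countably many free actions. This left the following question (see \cite{popa} and the lecture notes \cite{st}), which to our knowledge has remained open for every $n\geq2$.

\begin{question*}[Thomas]
Is $\iso_n$ essentially free?
\end{question*}

The answer is known to be positive for two subclasses. One is the class of rigid groups. For the other, let $P$ be a set of primes, and call $A$ \emph{$P$-local} iff $qA=A$ for every prime $q\notin P$. Write $\iso_{n,P}$ and $\qiso_{n,P}$ for the restrictions of our relations to the $P$-local groups. When $P$ is finite, commensurability is smooth on these groups, and essential freeness is implicit in Thomas's work. The difficulty therefore lies in the interaction of infinitely many primes.

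Our approach comes from the following theorem of Coskey.

\begin{thm*}[\cite{coskey}]
If $p\neq q$ are primes and $m,n\geq3$, then $\iso_{m,\{p\}}$ and $\iso_{n,\{q\}}$ are incomparable under Borel reducibility, and so are $\qiso_{m,\{p\}}$ and $\qiso_{n,\{q\}}$.
\end{thm*}

The idea of its proof is that the behavior of a group at a prime is governed by a profinite action. By Ioana's superrigidity theorem \cite{ioana}, a Borel reduction becomes equivariant on an ergodic component of that action. The target must then reproduce the finite factors belonging to that prime, and raising its dimension does not help. We use this idea in both directions. We construct a group which contains the finite factors at all primes at once, and this group acts freely. We then show that any group which does the same job must exhibit infinitely many primes, and that no linear group can do so.

Let us call a relation \emph{linearly free} iff it reduces to a countable disjoint union of orbit equivalence relations of free Borel actions of countable linear groups. The dimensions and the fields of these groups are arbitrary.

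\begin{thm*}
Let $n\geq1$ and let $P$ be a set of primes.
\begin{enumerate}
\item[\textbf{A.}] The relations $\iso_n$ and $\qiso_n$ are essentially free. In fact, once the single point $\QQ^n$ is removed from $R(n)$, each of them is the orbit equivalence relation of a free Borel action of a countable group.
\item[\textbf{B.}] The relation $\iso_{n,P}$ is linearly free iff $n\leq2$ or $P$ is finite. The relation $\qiso_{n,P}$ is linearly free iff $n=1$ or $P$ is finite.
\end{enumerate}
\end{thm*}

Theorem~A, proved as Corollary~\ref{cor_A}, answers Thomas's question in every rank. Theorem~B, proved as Corollary~\ref{cor_B}, shows that the answer requires a kind of group that did not appear in the known cases. It also implies that neither $\iso_3$ nor $\qiso_2$ reduces to $\iso_m^*$ for any $m$. Thus automorphisms contribute a complexity which no increase in rank can replace. Our methods do not decide the remaining case.

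\begin{question*}
Is there an $m$ such that $\iso_2\leq_B\iso_m^*$?
\end{question*}

In Section~2 we give a criterion for essential freeness in terms of data attached to each prime. In Section~3 we state a superrigidity theorem of Drimbe, Ioana and Peterson, and use it to show that a certain relation on a profinite space has no nontrivial homomorphism into a linearly free relation. In Section~4 we apply both results to torsion-free abelian groups.

\section{Cocycles and free actions}

We first recall how a cocycle gives rise to a free action. We then show how to enlarge a cocycle whose kernel is too big, provided that the kernel can be resolved one prime at a time.

Throughout this section, $E$ is a countable Borel equivalence relation on $X$. Recall that $E$ is smooth iff $X$ is covered by countably many Borel sets, each meeting every $E$-class at most once. In this case $X/E$ is a standard Borel space. A \emph{cocycle} from $E$ into a countable group $H$ is a Borel map $c\colon E\to H$ satisfying $c(x,y)c(y,z)=c(x,z)$. Its \emph{kernel} is the equivalence relation $c^{-1}(1)$, and the kernel is \emph{trivial} iff it is equality. The first lemma is a standard construction.

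\begin{lem}\label{lem_free}
Suppose that there is a cocycle $c\colon E\to H$ with smooth kernel. Then $E$ reduces to the orbit equivalence relation of a free Borel action of $H$. The same holds for every Borel subequivalence relation of $E$.
\end{lem}

\begin{proof}
Define a countable Borel equivalence relation $\tilde E$ on $H\times X$ by
\[(h,x)\mathrel{\tilde E}(h',x')\iff x\mathrel Ex'\text{ and }h'=h\,c(x,x')\;.\]
Its restriction to each of the countably many sets $\{h\}\times X$ is a copy of the kernel. Hence $\tilde E$ is smooth, and $Y=(H\times X)/\tilde E$ is standard Borel. Left multiplication on the first coordinate induces a Borel action $H\actson Y$. This action is free, since $c(x,x)=1$. The classes of $(1,x)$ and $(1,x')$ lie in the same orbit iff $x\mathrel Ex'$, which gives the reduction. Finally, the restriction of $c$ to a subequivalence relation again has smooth kernel.
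\end{proof}

Next, suppose that $\alpha\colon E\to\Gamma$ is a cocycle whose kernel need not be smooth. We would like to distinguish points related by the kernel using equivariant maps into countable $\Gamma$-sets. It turns out that much less than equivariance is needed.

\begin{defn}\label{def_coding}
A \emph{local coding} for $\alpha$ consists of the following data for each prime $p$: a subgroup $\Gamma_p\leq\Gamma$, a countable $\Gamma_p$-set $\mathcal L_p$, and a Borel map $\kappa_p\colon X\to\mathcal L_p$. We require that whenever $x\mathrel Ey$:
\begin{enumerate}
\item[(a)] for all but finitely many $p$, we have $\alpha(x,y)\in\Gamma_p$ and $\kappa_p(x)=\alpha(x,y)\kappa_p(y)$;
\item[(b)] if $\alpha(x,y)=1$ and $\kappa_p(x)=\kappa_p(y)$ for all $p$, then $x=y$.
\end{enumerate}
\end{defn}

For a countable $\Gamma$-set $\Omega$, let $W(\Omega)$ denote the permutational wreath product of $\ZZ/2\ZZ$ by $\Gamma$. This is the countable group of pairs $(D,\gamma)$, where $D\subset\Omega$ is finite and $\gamma\in\Gamma$, with multiplication
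\[(D,\gamma)(D',\gamma')=(D\mathbin\triangle\gamma D',\,\gamma\gamma')\;.\]
The formula in the next proof is the familiar cocycle associated with an almost invariant subset of $\Omega$, except that here the subset depends on the point of $X$.

\begin{lem}\label{lem_wreath}
If $\alpha$ has a local coding, then for some countable $\Gamma$-set $\Omega$ there is a cocycle $E\to W(\Omega)$ with trivial kernel.
\end{lem}

\begin{proof}
For each $p$, choose a countable $\Gamma$-set $\Omega_p$ which contains $\mathcal L_p$ as a $\Gamma_p$-subset. One such choice is the induced set: the quotient of $\Gamma\times\mathcal L_p$ which identifies $(\gamma\sigma,L)$ with $(\gamma,\sigma L)$ for $\sigma\in\Gamma_p$. The map sending $L$ to the class of $(1,L)$ is injective and $\Gamma_p$-equivariant.

Let $\Omega$ be the disjoint union of the $\Omega_p$, and let $\kappa(x)\subset\Omega$ be the set of all the points $\kappa_p(x)$. For $x\mathrel Ey$, define
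\[c(x,y)=\bigl(\kappa(x)\mathbin\triangle\alpha(x,y)\kappa(y),\ \alpha(x,y)\bigr)\;.\]
Each of $\kappa(x)$ and $\alpha(x,y)\kappa(y)$ has exactly one point in each $\Omega_p$. By (a), these points agree for all but finitely many $p$. Thus $c$ is a Borel map into $W(\Omega)$. If $\gamma=\alpha(x,y)$ and $\gamma'=\alpha(y,z)$, then
\[\bigl(\kappa(x)\mathbin\triangle\gamma\kappa(y)\bigr)\mathbin\triangle\gamma\bigl(\kappa(y)\mathbin\triangle\gamma'\kappa(z)\bigr)=\kappa(x)\mathbin\triangle\gamma\gamma'\kappa(z)\;,\]
so $c$ is a cocycle. Its kernel is trivial by (b).
\end{proof}

In ranks $1$ and $2$ we shall need a sharper conclusion. It relies on a theorem of Conley, Jackson, Marks, Seward and Tucker-Drob \cite[Corollary~1.12]{cjmst}: if every finitely generated subgroup of a countable group is virtually nilpotent, then all Borel actions of that group have hyperfinite orbit equivalence relations.

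\begin{lem}\label{lem_hyp}
Suppose that $\Gamma$ is abelian and that $\alpha$ has a local coding in which every $\Gamma_p$-orbit in $\mathcal L_p$ is finite. Suppose also that each $\Gamma_p$ either has finite index in $\Gamma$ or is a direct factor of $\Gamma$. Then $E$ is hyperfinite.
\end{lem}

\begin{proof}
In the previous proof we may arrange that all $\Gamma$-orbits in $\Omega$ are finite. If $\Gamma_p$ has finite index, the induced set has this property. If $\Gamma_p$ is a direct factor, take $\Omega_p=\mathcal L_p$ and let the complementary factor act trivially.

Every finitely generated subgroup of $W(\Omega)$ now lies in $W(\Omega_0)$ for some finite invariant $\Omega_0\subset\Omega$, and $W(\Omega_0)$ is virtually abelian. The result follows from Lemma~\ref{lem_free} and the theorem just quoted.
\end{proof}

\section{Superrigidity and finite factors}

The aim of this section is Theorem~\ref{thm_key}, which says that something like the wreath product of Lemma~\ref{lem_wreath} cannot be avoided. The plan is that of \cite[Section~3]{coskey}. We pass to an ergodic component on which a given homomorphism is equivariant, and then we examine which finite factors are visible in the target.

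Fix an infinite set of primes $P$ and a prime $q\notin P$. Let
\[\Lambda=\SL_2(\ZZ[1/q])\;,\qquad K_p=\SL_2(\FF_p)\;,\qquad K=\prod_{p\in P}K_p\;,\]
and let $\mu$ be the Haar measure of $K$. Reduction modulo the primes in $P$ embeds $\Lambda$ densely in $K$. The left translation action $\Lambda\actson K$ is therefore free, ergodic and profinite.

For $m\in\NN$, let $K^m$ be the product of those $K_p$ with $p>m$, and let $\Lambda^m=\Lambda\cap K^m$. The open normal subgroups $K^m$ form a neighborhood basis at the identity. Each $\Lambda^m$ is dense in $K^m$, so $\Lambda^m\actson K^m$ is ergodic. In the terminology of \cite{coskey}, it is an \emph{ergodic component} of $\Lambda\actson K$.

The group $\Lambda$ lacks property (T), so Ioana's theorem \cite{ioana} does not apply to it. However, Drimbe, Ioana and Peterson proved that the same conclusion holds for every ergodic profinite action of $\Lambda$. We need the following instance.

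\begin{thm}[\cite{dip}]\label{thm_dip}
Let $H$ be a countable group, and let $w\colon\Lambda\times K\to H$ be a Borel map satisfying $w(\gamma\gamma',k)=w(\gamma,\gamma'k)w(\gamma',k)$. Then there are $m\in\NN$ and a Borel map $b\colon K\to H$ such that for each $\gamma\in\Lambda$, the function
\[k\longmapsto b(\gamma k)\,w(\gamma,k)\,b(k)^{-1}\]
is almost everywhere constant on each coset of $K^m$.
\end{thm}

In particular, for $\gamma\in\Lambda^m$ this function has an almost sure value $\delta(\gamma)$ on $K^m$, and $\delta\colon\Lambda^m\to H$ is a homomorphism.

For any homomorphism $\delta\colon\Lambda^m\to H$ and any $j\geq m$, let $C_j(\delta)$ be the centralizer of $\delta(\Lambda^j)$ in $H$. These subgroups increase with $j$. Moreover $\Lambda^{j-1}=\Lambda^j$ unless $j\in P$, in which case $\Lambda^{j-1}/\Lambda^j\cong K_j$. We say that $\delta$ \emph{detects} the prime $p>m$ iff $C_{p-1}(\delta)\neq C_p(\delta)$.

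\begin{lem}\label{lem_constant}
Suppose that $\delta\colon\Lambda^m\to H$ detects no primes. Let $h\colon K^m\to H$ be a Borel map such that for every $\gamma\in\Lambda^m$ and almost every $k$,
\[h(\gamma k)=\delta(\gamma)h(k)\delta(\gamma)^{-1}\;.\]
Then $h$ is almost everywhere constant.
\end{lem}

\begin{proof}
Choose $a\in H$ such that $D=h^{-1}(a)$ has positive measure. Translation is continuous in measure, so there is $j\geq m$ with $\mu(D\cap t^{-1}D)>0$ for all $t\in K^j$. Given $\gamma\in\Lambda^j$, evaluate the hypothesis at a typical point of $D\cap\gamma^{-1}D$ to get $a=\delta(\gamma)a\delta(\gamma)^{-1}$. Thus $a\in C_j(\delta)=C_m(\delta)$. It follows that $D$ is $\Lambda^m$-invariant up to null sets, and so $D$ is conull in $K^m$.
\end{proof}

We now introduce the relation that will be found inside $\iso_3$ and $\qiso_2$. Let
\[V=\prod_{p\in P}\bigl(\FF_p^2\setminus\{0\}\bigr)\;,\]
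with the product of the uniform measures. This is a homogeneous $K$-space, and the map $k\mapsto ke_1$ from $K$ to $V$ preserves measure. Let $E_P$ be the equivalence relation on $V$ generated by the action of $\Lambda$ together with changes of finitely many coordinates.

\begin{thm}\label{thm_key}
Let $H\actson Y$ be a free Borel action of a countable group, and let $f$ be a Borel homomorphism from $E_P$ to $E_H$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $f$ maps a conull set into a single $H$-orbit;
\item[(ii)] for some $m$, there is a homomorphism $\Lambda^m\to H$ which detects infinitely many primes.
\end{enumerate}
\end{thm}

The proof compares $f$ with its right translates, a device used by Furman \cite{furman} and Ioana \cite{gap}.

\begin{proof}
Assume that (ii) fails, and put $F(k)=f(ke_1)$. Since the action of $H$ is free, the equation $F(\gamma k)=w(\gamma,k)F(k)$ defines a map $w$ as in Theorem~\ref{thm_dip}. Take $m$, $b$ and $\delta$ as given by that theorem, and set $F'(k)=b(k)F(k)$. Then
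\begin{equation}\label{eq_equiv}
F'(\gamma k)=\delta(\gamma)F'(k)\qquad\text{for }\gamma\in\Lambda^m\text{ and almost all }k\in K^m\;.
\end{equation}
Increasing $m$ and restricting $\delta$ preserves \eqref{eq_equiv}. We may therefore suppose that $\delta$ detects no primes.

Let $p\in P$ with $p>m$, and let $t\in K_p$, regarded as an element of $K^m$. The points $kte_1$ and $ke_1$ agree outside coordinate $p$, so they are $E_P$-equivalent. Hence there is a unique Borel map $h_t\colon K^m\to H$ with
\[F'(kt)=h_t(k)F'(k)\;.\]
For $\gamma\in\Lambda^m$, computing $F'(\gamma kt)$ in two ways gives
\[h_t(\gamma k)\delta(\gamma)F'(k)=\delta(\gamma)h_t(k)F'(k)\]
for almost all $k$. By freeness and Lemma~\ref{lem_constant}, the map $h_t$ is almost everywhere equal to a constant, which we again call $h_t$. We have $h_{ts}=h_sh_t$ for $s,t\in K_p$, so $\{t\in K_p\mid h_t=1\}$ is a normal subgroup of $K_p$.

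\begin{claim*}
For all sufficiently large $p\in P$, we have $h_t=1$ for every $t\in K_p$.
\end{claim*}

\begin{proof}[Proof of Claim]
Let $u_p=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in K_p$. Since $u_p$ fixes $e_1$, we have $F(ku_p)=F(k)$. It follows that
\[h_{u_p}=b(ku_p)b(k)^{-1}\qquad\text{for almost all }k\in K^m\;.\]
As $p\to\infty$, the elements $u_p$ tend to the identity of $K$. Since $b$ takes countably many values, the measure of $\{k\mid b(ku_p)\neq b(k)\}$ tends to $0$. Therefore $h_{u_p}=1$ for all large $p$. The conjugates of $u_p$ generate $K_p$, and the claim follows.
\end{proof}

By the Claim, there is $j\geq m$ such that $F'\restriction K^j$ is invariant, up to null sets, under right translation by the dense subgroup $\bigoplus_{p>j}K_p$. Thus $F'$ is almost everywhere constant on $K^j$. Consequently the preimage under $F$ of some $H$-orbit has positive measure. This preimage is $\Lambda$-invariant and hence conull, which gives (i).
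\end{proof}

\begin{cor}\label{cor_ergodic}
Every Borel homomorphism from $E_P$ to a linearly free relation maps a conull set into a single class.
\end{cor}

\begin{proof}
After composing with a reduction, we may assume that the target is a countable disjoint union of free actions of linear groups. By ergodicity, an $E_P$-invariant conull Borel set is mapped into one piece $H\actson Y$ of this union. Redefine the homomorphism to be a constant element of $Y$ off that set.

Say $H\leq\GL_d(\mathbb K)$ for a field $\mathbb K$, and let $\delta\colon\Lambda^m\to H$ be any homomorphism. The matrices which commute with $\delta(\Lambda^j)$ form a linear subspace of $M_d(\mathbb K)$, and $C_j(\delta)$ is the intersection of this subspace with $H$. These subspaces increase with $j$, so $\delta$ detects at most $d^2$ primes. Hence alternative (i) of Theorem~\ref{thm_key} holds.
\end{proof}

\begin{rem}
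Linearity was used only through the ascending chain condition on centralizers. The corollary, and with it the negative half of Theorem~B, therefore holds for all countable groups satisfying that condition.
\end{rem}

\section{Torsion-free abelian groups}

We now prove Theorems~A and B. We first recall Thomas's cocycle, whose kernel is commensurability, and construct a local coding for it. We then treat the cases in which a linear group suffices. In the remaining cases we apply Corollary~\ref{cor_ergodic}.

The \emph{quasi-endomorphism algebra} of $A\in R(n)$ is
\[\QE(A)=\{u\in M_n(\QQ)\mid muA\subset A\text{ for some integer }m\geq1\}\;.\]
It is a unital $\QQ$-subalgebra of $M_n(\QQ)$, so it has only countably many possible values. It depends only on the commensurability class of $A$, and $\QE(gA)=g\,\QE(A)g^{-1}$. For each subalgebra $S$, the set
\[X_S=\{A\in R(n)\mid\QE(A)=S\}\]
is Borel.

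Choose one $S$ from each conjugacy class of subalgebras, and fix an enumeration of $\GL_n(\QQ)$. Send $A$ to $gA$, where $g$ is the first matrix which moves $A$ into one of the chosen sets $X_S$. This reduces $\iso_n$ to the disjoint union of its restrictions to these sets. It does the same for $\qiso_n$, and it preserves $P$-locality. We may therefore work with one $S$ at a time.

Let $N$ be the normalizer of $S$ in $\GL_n(\QQ)$, and let $\Gamma=N/S^\times$. The next lemma comes from \cite{thomas}; we include its short proof.

\begin{lem}\label{lem_alpha}
For quasi-isomorphic $A,B\in X_S$, put $\alpha(A,B)=gS^\times$, where $A\approx gB$. Then $\alpha$ is a well-defined cocycle from $\qiso_n\restriction X_S$ into $\Gamma$, and its kernel is commensurability. The group $\Gamma$ is linear.
\end{lem}

\begin{proof}
If $A\approx gB$ then $S=gSg^{-1}$, so $g\in N$. For $s\in\GL_n(\QQ)$, we have $sB\approx B$ iff both $s$ and $s^{-1}$ lie in $S$. Thus $g$ is unique modulo $S^\times$, and $\alpha(A,B)=1$ iff $A\approx B$. It is clear that $\alpha$ is Borel and satisfies the cocycle identity.

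Finally, $N$ and $S^\times$ are the groups of rational points of a linear algebraic $\QQ$-group and a normal $\QQ$-subgroup of it. The quotient of these algebraic groups is linear \cite[Theorem~6.8]{borel}, and $\Gamma$ embeds in its rational points.
\end{proof}

Let $\Zp$ be the ring of rationals with denominator prime to $p$, and put $A_{(p)}=\Zp A$. We use three elementary facts:
\begin{itemize}
\item $A=\bigcap_pA_{(p)}$;
\item $A_{(p)}/pA_{(p)}\cong A/pA$, and this $\FF_p$-vector space has dimension at most $n$;
\item if $A\approx B$, then $A_{(p)}=B_{(p)}$ for all but finitely many $p$.
\end{itemize}

Let $\mathcal L_p$ be the countable set of \emph{lattices}, by which we mean finitely generated $\Zp$-submodules of $\QQ^n$ of rank $n$. Every lattice lies between $p^k\Zp^n$ and $p^{-k}\Zp^n$ for some $k$, so the orbits of $\GL_n(\Zp)$ on $\mathcal L_p$ are finite.

The module $A_{(p)}$ is the increasing union of the lattices $A_{(p)}\cap p^{-k}\Zp^n$, and $A_{(p)}/pA_{(p)}$ is finite. Hence there is a least $k\geq0$ such that the lattice $L=A_{(p)}\cap p^{-k}\Zp^n$ satisfies
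\begin{equation}\label{eq_code}
A_{(p)}=pA_{(p)}+L\;.
\end{equation}
Define $\kappa_p(A)$ to be this lattice $L$. The map $\kappa_p\colon R(n)\to\mathcal L_p$ is Borel, and $\kappa_p(A)$ depends only on $A_{(p)}$.

Informally, the commensurability class of $A_{(p)}$ is a point of a $p$-adic Grassmann space, as in \cite[Section~4]{coskey}. The code $\kappa_p(A)$ sees this point only to finite precision, but it still separates the members of the class.

\begin{lem}\label{lem_code}
Let $A,B\in R(n)$.
\begin{enumerate}
\item[(i)] If $g\in\GL_n(\Zp)$, then $\kappa_p(gA)=g\kappa_p(A)$.
\item[(ii)] If $u\in M_n(\Zp)$ maps $A_{(p)}$ into itself, then it maps $\kappa_p(A)$ into itself.
\item[(iii)] If $A\approx B$ and $\kappa_p(A)=\kappa_p(B)$, then $A_{(p)}=B_{(p)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) holds because $g$ fixes each $p^{-k}\Zp^n$, and (ii) holds because $u$ maps each of these lattices into itself. For (iii), let $L$ be the common code. Iterating \eqref{eq_code} gives $A_{(p)}=p^jA_{(p)}+L$ for every $j\geq1$. We have $L\subset B_{(p)}$, and commensurability gives $p^jA_{(p)}\subset B_{(p)}$ for large $j$. Thus $A_{(p)}\subset B_{(p)}$, and the reverse inclusion follows by symmetry.
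\end{proof}

It remains to make subgroups of $\Gamma$, rather than of $N$, act on the codes. Let $N_p=N\cap\GL_n(\Zp)$, and let $\Gamma_p$ be the image of $N_p$ in $\Gamma$.

\begin{prop}\label{prop_coding}
There are actions $\Gamma_p\actson\mathcal L_p$ with finite orbits for which the maps $\kappa_p$ form a local coding for $\alpha$.
\end{prop}

\begin{proof}
Let $\mathcal O=S\cap M_n(\ZZ)$, and let $\mathcal O_p=\Zp\mathcal O=S\cap M_n(\Zp)$. Call a lattice \emph{stable} iff it is an $\mathcal O_p$-module. The group $N_p$ normalizes $\mathcal O_p$, so it permutes the stable lattices. If $s\in N_p\cap S^\times$, then both $s$ and $s^{-1}$ lie in $\mathcal O_p$, so $s$ fixes every stable lattice. We thus obtain an action of $\Gamma_p$ on the stable lattices, with finite orbits. Extend it to $\mathcal L_p$ by fixing all other lattices.

To verify condition (a) of Definition~\ref{def_coding}, let $A,B\in X_S$ with $A\approx gB$. The additive group of $\mathcal O$ is finitely generated and lies in $\QE(B)$, so $m\mathcal OB\subset B$ for some $m\geq1$. All but finitely many primes $p$ satisfy
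\[p\nmid m\;,\qquad g\in N_p\;,\qquad A_{(p)}=gB_{(p)}\;.\]
For such $p$, the module $B_{(p)}$ is an $\mathcal O_p$-module, so $\kappa_p(B)$ is stable by Lemma~\ref{lem_code}(ii). Moreover $\alpha(A,B)\in\Gamma_p$, and Lemma~\ref{lem_code}(i) gives
\[\kappa_p(A)=g\kappa_p(B)=\alpha(A,B)\kappa_p(B)\;.\]

For condition (b), suppose that $\alpha(A,B)=1$ and that $\kappa_p(A)=\kappa_p(B)$ for all $p$. Then $A\approx B$, so Lemma~\ref{lem_code}(iii) gives $A_{(p)}=B_{(p)}$ for all $p$. Hence $A=B$.
\end{proof}

\begin{cor}[Theorem~A]\label{cor_A}
The relations $\iso_n$ and $\qiso_n$ are essentially free. The restriction of each to $R(n)\setminus\{\QQ^n\}$ is the orbit equivalence relation of a free Borel action of a countable group.
\end{cor}

\begin{proof}
By Proposition~\ref{prop_coding} and Lemma~\ref{lem_wreath}, each $\qiso_n\restriction X_S$ has a cocycle with trivial kernel into a countable group $W_S$. Together these define a cocycle with trivial kernel from the disjoint union of the chosen pieces into $H=\bigoplus_SW_S$. Since $\iso_n$ is contained in $\qiso_n$, Lemma~\ref{lem_free} shows that both relations reduce to free Borel actions of $H$.

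For the second statement, let $E$ be either relation restricted to $R(n)\setminus\{\QQ^n\}$, and let $I$ be the equivalence relation on $\ZZ$ with one class. We use two facts about countable Borel equivalence relations from \cite[Section~2]{djk}:
\begin{itemize}
\item if $E$ contains a smooth Borel equivalence relation all of whose classes are infinite, then $E$ is Borel isomorphic to $E\times I$;
\item if $E$ and $F$ reduce to each other, then $E\times I$ is Borel isomorphic to $F\times I$.
\end{itemize}

Given $A\neq\QQ^n$, let $p$ be the least prime with $pA\neq A$. This prime is the same for all the groups $p^jA$ with $j\in\ZZ$. Since $A_{(p)}\neq\QQ^n$, there is a least integer $i(A)$ with $p^{i(A)}\ZZ^n\subset A_{(p)}$, and we have $i(pA)=i(A)+1$. Thus the sets $\{p^jA\mid j\in\ZZ\}$ are the classes of a Borel subequivalence relation of $E$. Each of them is infinite and contains exactly one group with $i=0$, so the first fact applies.

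Now take a reduction from $E$ to a free action $H\actson Y$. It is countable-to-one. By the Lusin--Novikov theorem, we may replace $Y$ by the saturation of its image, and then $E_H\leq_BE$ as well. Hence $E$ is Borel isomorphic to $E_H\times I$, which is induced by the free action $H\times\ZZ\actson Y\times\ZZ$.
\end{proof}

\begin{rem}
The first paragraph of the proof applies equally to the disjoint union over all $n$, and to every Borel subequivalence relation. For instance, it covers the action of any subgroup of $\GL_n(\QQ)$ on $R(n)$. It also covers the isomorphism relation on the full-rank subrings of a finite-dimensional $\QQ$-algebra.
\end{rem}

We turn to Theorem~B, beginning with its positive half.

\begin{prop}\label{prop_linear}
The relations $\iso_1$, $\qiso_1$ and $\iso_2$ are linearly free. If $P$ is finite, then so are $\iso_{n,P}$ and $\qiso_{n,P}$ for every $n$.
\end{prop}

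\begin{proof}
It suffices to treat each $X_S$ separately. Note that hyperfinite relations and their Borel subequivalence relations are linearly free. Indeed, they reduce to $E_0$, which is induced by a free action of the additive group of $\FF_2[t]$.

First let $P$ be finite. If $A$ is $P$-local, then $A_{(p)}=\QQ^n$ for $p\notin P$. By Lemma~\ref{lem_code}(iii), the map $A\mapsto(\kappa_p(A))_{p\in P}$ is injective on each commensurability class of $P$-local groups. This map takes only countably many values, so the kernel of $\alpha$ is smooth on the $P$-local groups. Now apply Lemmas~\ref{lem_free} and \ref{lem_alpha}.

If $n=1$, then $\Gamma$ is trivial, and Lemma~\ref{lem_hyp} applies.

Next let $n=2$, and suppose that $S$ is not the algebra of scalars. Up to conjugacy there are three cases.
\begin{itemize}
\item $S$ is $M_2(\QQ)$ or the algebra of upper triangular matrices. Then $\Gamma$ is trivial.
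\item $S$ is a quadratic field or the algebra of diagonal matrices. Then $S$ is its own centralizer and has two automorphisms, so $|\Gamma|\leq2$.
\item $S$ consists of the matrices $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$. Then $N$ is the upper triangular group, and the ratio of the diagonal entries identifies $\Gamma$ with $\QQ^\times$. Under this identification $\Gamma_p=\Zp^\times$, which is a direct factor.
\end{itemize}
In each case, Lemma~\ref{lem_hyp} and Proposition~\ref{prop_coding} show that $\qiso_2\restriction X_S$ is hyperfinite.

Finally, let $n=2$ and let $S$ be the algebra of scalars. For $B\in X_S$ and $g\in\GL_2(\QQ)$, put
\[d_B(g)=\prod_{p\,:\,pB\neq B}p^{\operatorname{ord}_p(\det g)}\;.\]
This is multiplicative in $g$, and it depends only on the isomorphism class of $B$. Every automorphism of $B$ is a scalar. By localizing, we see that a scalar $t$ satisfies $tB=B$ iff $\operatorname{ord}_p(t)=0$ whenever $pB\neq B$, that is, iff $d_B(t)=1$. It follows that
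\[c(gB,B)=\bigl(g\QQ^\times,\,d_B(g)\bigr)\]
is a well-defined cocycle with trivial kernel from $\iso_2\restriction X_S$ into the linear group $\PGL_2(\QQ)\times\QQ^\times$. Lemma~\ref{lem_free} completes the proof.
\end{proof}

For the negative half, we map the relation $E_P$ of Section~3 into our classification problems.

\begin{lem}\label{lem_embed}
Let $P$ be an infinite set of primes which omits the prime $q$. Then there are Borel homomorphisms from $E_P$ to $\iso_{3,P}$, and from $E_P$ to $\qiso_{2,P}$, under which every point has a null preimage.
\end{lem}

\begin{proof}
For $v\in V$, let $A(v)$ be the set of pairs $(w,t)\in\QQ^2\times\QQ$ such that for every $p\in P$,
\[pt\in\Zp\;,\qquad p^2w\in\Zp^2\;,\qquad p^2w\equiv(pt)\,v_p\pmod p\;.\]
This is a $P$-local group containing $\ZZ^3$, and it depends on $v$ in a Borel way. For $z\in\ZZ^2$ and $p\in P$, we have $(z/p^2,1/p)\in A(v)$ iff $z\equiv v_p\pmod p$. Hence $v\mapsto A(v)$ is injective, and its fibers are null.

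For $\gamma\in\Lambda$, the map $(w,t)\mapsto(\gamma w,t)$ carries $A(v)$ onto $A(\gamma v)$. Now suppose that $v$ and $v'$ differ only at the prime $r$. Choose $z\in\ZZ^2$ congruent to $v'_r-v_r$ modulo $r$, and consider the shear
\[(w,t)\longmapsto(w+tz/r,\ t)\;.\]
It adds $(p/r)(pt)z$ to $p^2w$. When $pt\in\Zp$, this term lies in $p\Zp^2$ if $p\neq r$, and it equals $(rt)z$ if $p=r$. So the shear carries $A(v)$ onto $A(v')$. This proves that $v\mapsto A(v)$ is a homomorphism into $\iso_{3,P}$.

Similarly, let $B(v)$ be the set of $w\in\QQ^2$ such that for every $p\in P$, the vector $pw$ lies in $\Zp^2$ and its reduction modulo $p$ lies on the line $\FF_pv_p$. This is a $P$-local group containing $\ZZ^2$, and $\gamma B(v)=B(\gamma v)$ for $\gamma\in\Lambda$. If $v$ and $v'$ differ only at $r$, then $rB(v)\subset B(v')$ and $rB(v')\subset B(v)$. Thus $v\mapsto B(v)$ is a Borel homomorphism into $\qiso_{2,P}$.

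For $z\in\ZZ^2$ and $p\in P$, we have $z/p\in B(v)$ iff $z$ reduces into $\FF_pv_p$. So $B(v)$ determines all of these lines, and each fiber has measure at most $\prod_{p\in P}(p+1)^{-1}=0$.
\end{proof}

\begin{cor}[Theorem~B]\label{cor_B}
The relation $\iso_{n,P}$ is linearly free iff $n\leq2$ or $P$ is finite. The relation $\qiso_{n,P}$ is linearly free iff $n=1$ or $P$ is finite.
\end{cor}

\begin{proof}
The stated conditions are sufficient by Proposition~\ref{prop_linear}. Conversely, let $P$ be infinite, and let $F$ be either $\iso_{n,P}$ with $n\geq3$ or $\qiso_{n,P}$ with $n\geq2$. Linear freeness passes to restrictions, so we may shrink $P$ and assume that it omits a prime $q$.

Adding a direct summand $\QQ^{n-3}$ or $\QQ^{n-2}$ to the groups in Lemma~\ref{lem_embed} gives a Borel homomorphism from $E_P$ to $F$ under which every point has a null preimage. The classes of $F$ are countable, so every class has a null preimage too. By Corollary~\ref{cor_ergodic}, $F$ is not linearly free.
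\end{proof}

\begin{cor}
Neither $\iso_3$ nor $\qiso_2$ is Borel reducible to the isomorphism relation on the rigid torsion-free abelian groups of finite rank.
\end{cor}

\begin{proof}
The relation $\iso_m^*$ is induced by a free action of $\GL_m(\QQ)/\{\pm1\}$. This group is linear, by way of $g\mapsto g\otimes g$. Hence the disjoint union of the $\iso_m^*$ is linearly free. Now apply Corollary~\ref{cor_B}, taking $P$ to be the set of all primes.
\end{proof}

\end{document}
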